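\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\RR}{\mathbb R}
\newcommand{\Cl}{\operatorname{Cl}}\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Inv}{\operatorname{Inv}}
\renewcommand{\phi}{\varphi}

\title[Exact realization of combinatorial vector fields]{Exact realization of combinatorial vector fields by semiflows and Smale flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Forman vector field on a finite regular CW complex is realized by a continuous semiflow whose itineraries are exactly the combinatorial trajectories. The Morse decompositions of the two systems are in bijection, with the same Conley indices and the same connections. Periodic orbits are in bijection with closed combinatorial paths, and the recurrent dynamics is a suspension of the combinatorial subshift. On a smoothly triangulated closed manifold the same holds for a structurally stable smooth flow. A bijection of all isolated invariant sets is in general impossible for semiflows.
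\end{abstract}

\maketitle

\section{Introduction}

Forman \cite{Fo1,Fo2} introduced combinatorial vector fields as finite analogues of flows. It is natural to ask whether each of them describes an actual dynamical system on the underlying space, and how much of that system it describes.

Building on \cite{KMW}, Batko, Kaczynski, Mrozek and Wanner \cite{BKMW} associated with a combinatorial vector field $\cV$ on a simplicial complex a multivalued map on the polytope. They proved that every Morse decomposition of $\cV$ yields a Morse decomposition of this map with the same Conley-Morse graph. Mrozek and Wanner \cite{MW} obtained this conclusion for a continuous semiflow, which is the strongest earlier result known to us. Both theorems go in one direction. They do not exclude further Morse decompositions of the classical system, and they do not describe the dynamics inside a Morse set. The paper \cite{MW} poses the realization question for CW complexes and names smooth differential equations as the ideal answer. It also conjectures that the correspondence extends to connection matrices, to Morse complexes and to recurrent, in particular periodic, behavior.

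Some partial results point in this direction. For a combinatorial Lorenz model, periodic orbits with prescribed itineraries were found in \cite{MSTW}, without uniqueness or control of the minimal period. In the gradient case, Nishinou \cite{Ni} matched gradient paths with piecewise linear trajectories, and Benedetti \cite{Be} compared discrete and smooth Morse vectors. Eidi and Jost \cite{EJ} developed parallel homology theories for smooth and combinatorial fields with closed orbits. The passage in the other direction, from flows to combinatorial fields, is studied in \cite{Ga,Be,TW}.

In this paper we construct a semiflow for which the correspondence goes both ways and reaches individual orbits. It exists on every finite regular CW complex, with no restriction on the recurrence of $\cV$. For this semiflow we confirm the parts of the conjecture concerning Morse complexes and recurrence. On a smoothly triangulated closed manifold, we obtain the same correspondence for a structurally stable smooth flow.

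Several ingredients are borrowed. Our tiles are variants of those in \cite{KMW,MW}. We start from the classical field with one zero in each cell, see \cite{HT}, and cancel zeros in pairs as in Morse theory \cite{Mi}. That such a cancellation can create a suspended shift was discovered by Shilnikov \cite{Sh}. The new point is to cancel all pairs at once while keeping exact control of the transition maps.

Section~\ref{s:main} states the results, and Section~\ref{s:pre} fixes notation. Section~\ref{s:models} reduces the main theorems to three auxiliary theorems. The remaining sections contain the proofs.

\section{Main result}\label{s:main}

Let $X$ be a finite regular CW complex and let $\cX$ be its set of cells, ordered by the face relation. A \emph{combinatorial vector field} $\cV$ is a partition of $\cX$ into \emph{vectors}. A vector $V$ is either a single \emph{critical cell} $V^-=V^+$, or an \emph{arrow} $\{V^-,V^+\}$, where $V^-$ is a facet of $V^+$.

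Let $\Gamma$ be the directed graph on $\cV$ with an edge $U\to V$ whenever $U\ne V$ and $V^-\le U^+$. A \emph{route} is a finite, one-sided or two-sided walk in $\Gamma$ whose first and last terms, when they exist, are critical. Routes are what remains of the full solutions of the combinatorial flow of \cite{BKMW} when each cell is replaced by its vector and consecutive repetitions are deleted.

An edge $U\to V$ is \emph{tight} if $V^-$ is a facet of $U^+$. A \emph{$\cV$-path} is a route with at least two terms in which all edges are tight and all terms other than the first and the last are arrows. These are Forman's paths, and the periodic ones are his closed paths. After orienting the cells, the \emph{multiplicity} of a finite $\cV$-path $V_0,\dots,V_m$ is the product of incidence numbers
\[
[V_0^+:V_1^-]\prod_{0<j<m}\bigl(-[V_j^+:V_j^-]\,[V_j^+:V_{j+1}^-]\bigr).
\]

A set $\cS\subseteq\cX$ is an \emph{isolated invariant set} if it is convex in the face order and is a union of routes. Its closure $\Cl\cS$ and its exit set $\Ex\cS:=\Cl\cS\setminus\cS$ are subcomplexes. This is the notion used in \cite{KMW,BKMW,LKMW}.

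Given a partition of a phase space into \emph{tiles} $T_V$, $V\in\cV$, the \emph{itinerary} of a full solution is the sequence of tiles it visits. We write $S(\cS)$ for the union of all full solutions with itinerary in $\cS$.

\begin{thm}\label{t:A}
For every combinatorial vector field $\cV$ on a finite regular CW complex $X$ there exist a continuous semiflow $\phi$ on $X$ and a partition of $X$ into tiles with the following properties. Here $\cS,\cS'$ denote arbitrary isolated invariant sets of $\cV$.
\begin{itemize}
\item[(i)] The itineraries of the full solutions of $\phi$ are exactly the routes of $\cV$. Each $\cV$-path is the itinerary of exactly one full solution, up to a time shift.
\item[(ii)] The set $S(\cS)$ is an isolated invariant set of $\phi$ with homotopy Conley index $|\Cl\cS|/|\Ex\cS|$. We have $S(\cS)\subseteq S(\cS')$ if and only if $\cS\subseteq\cS'$.
\item[(iii)] The map $\{\cM_i\}\mapsto\{S(\cM_i)\}$ is a bijection from the Morse decompositions of $\cS$ onto those of $S(\cS)$. There is a connection from $S(\cM_i)$ to $S(\cM_j)$ in $S(\cS)$ if and only if there is one from $\cM_i$ to $\cM_j$ in $\cS$. In particular, the Conley-Morse graphs coincide.
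\item[(iv)] For a critical cell $\sigma$, the set $S(\{\sigma\})$ is a single rest point $b_\sigma$. If $\cS$ consists of arrows and is strongly connected, then the time shift on the full solutions in $S(\cS)$ is topologically conjugate to a suspension of the subshift of two-sided walks in $\cS$. The nonconstant periodic orbits of $\phi$ are in bijection with the periodic $\cV$-paths, taken up to shift.
\item[(v)] If $\sigma,\rho$ are critical and $\dim\sigma=\dim\rho+1$, then the orbits from $b_\sigma$ to $b_\rho$ are in bijection with the $\cV$-paths from $\sigma$ to $\rho$. The sign of each orbit is the multiplicity of its path.
\item[(vi)] The set $S(\cS)$ lies in the union of the open cells of $\cS$.
\end{itemize}
\end{thm}

The sign in (v) is a local degree, recalled in Section~\ref{ss:sign}. Statement (iii) includes the Morse decompositions of the whole space, since the union of all routes is an isolated invariant set.

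For example, take the vector field on a graph in \cite[Figure~1]{BKMW}. It has three critical cells, one periodic $\cV$-path and four further $\cV$-paths, and no other routes. So $\phi$ has exactly eight full solutions up to time shift: three rest points, one periodic orbit and four connections. For the Lorenz model of \cite{MSTW}, every periodic combinatorial itinerary is followed by exactly one orbit, and this orbit closes up after one primitive period.

\begin{thm}\label{t:B}
Let $X$ be a smooth triangulation of a closed smooth manifold $M$, and let $\cV$ be a combinatorial vector field on $X$. Then there exist a $C^\infty$ flow on $M$ and a partition of $M$ into tiles which satisfy {\rm(i)--(v)}. The flow satisfies Axiom~A and the strong transversality condition, and hence is structurally stable. The rest point $b_\sigma$ has Morse index $\dim\sigma$.
\end{thm}

One might hope for a flow in Theorem~\ref{t:A}, or for a bijection in (ii). Both hopes fail already on an interval.

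\begin{prop}\label{p:sharp}
Let $X$ be a closed edge.
\begin{itemize}
\item[(a)] If $\cV$ contains an arrow, then no flow on $X$ satisfies {\rm(i)} and {\rm(iv)}.
\item[(b)] Let all three cells be critical. Then there is no continuous semiflow on a compact metric space whose isolated invariant sets, ordered by inclusion, are isomorphic to those of $\cV$ with preservation of the homology Conley index.
\end{itemize}
\end{prop}

\section{Preliminaries}\label{s:pre}

\subsection{Points as step functions}
Fix $L\ge2$. The complex $X$ is homeomorphic, cell by cell, to the order complex of $\cX$, see \cite{Bj}. We identify the point $\sum t_i\sigma_i$, where $\sigma_0<\dots<\sigma_m$, with the nondecreasing left-continuous step function $c:(0,L]\to\cX$ which takes the value $\sigma_i$ on an interval of length $Lt_i$. The topology is convergence in measure, and $c$ lies in the open cell $c(L)$. Let $c(y+)$ denote the right limit. If $c'$ is close to $c$, then
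\begin{equation}\label{e:semi}
c(1)\le c'(1)\le c'(1+)\le c(1+).
\end{equation}

The \emph{base semiflow} is
\[
(\beta_tc)(y):=c(e^{-t}y).
\]
For a subcomplex $\cA$, the set $N^y(\cA):=\{c\mid c(y)\in\cA\}$ is closed, and $N^L(\cA)=|\cA|$. For $y\le y'$ the semiflow $\beta$ deforms $N^y(\cA)$ into $N^{y'}(\cA)$ and preserves both sets. So the inclusion between them is a homotopy equivalence, and the same holds for pairs of subcomplexes.

For a cell $\sigma$ let $D_\sigma$ be the space of nondecreasing left-continuous step functions $a:(0,\infty)\to\cX$ which are eventually equal to $\sigma$. Put $|a|:=\inf\{y\mid a(y)=\sigma\}$ and $(\lambda a)(y):=a(y/\lambda)$. The constant function is denoted by $0$. Then $D_\sigma$ is the open cone over the sphere $\partial\sigma$. We identify it with $\RR^{\dim\sigma}$ so that scaling is preserved and $|\cdot|$ is a norm. The ball $|a|\le L$ is the closed cell $\sigma$, and in its interior $\beta_t$ is multiplication by $e^t$.

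\subsection{Combinatorial case}
Along an edge $U\to V$ we have $\dim V^-\le\dim U^+-1$, with equality exactly for tight edges. So $\dim V^-$ never increases along a walk, and it drops after each critical cell. It follows that cycles of $\Gamma$ consist of arrows and tight edges. It also follows that every route between critical cells of consecutive dimensions is a $\cV$-path.

The \emph{classes} of an isolated invariant set $\cS$ are its critical cells and those strongly connected components of $\Gamma|_\cS$ which contain an edge. If $\rho\le\rho'\le\rho''$, then the vectors of $\rho'',\rho',\rho$ form a walk, up to repetition. Hence the classes are convex, and so they are isolated invariant sets. Every route in $\cS$ begins in a class and ends in a class.

\subsection{Morse decompositions}
For isolated invariant sets and the Conley index of semiflows we refer to \cite{Ry}. A \emph{Morse decomposition} of $S$ is a family $\{M_i\}$ of disjoint isolated invariant subsets, indexed by a finite poset, with the following property. Every full solution in $S$ has its $\alpha$-limit set in some $M_i$ and its $\omega$-limit set in some $M_j$ with $j\le i$, and it lies in $M_i$ if $i=j$. Such a solution is a \emph{connection} from $M_i$ to $M_j$. The combinatorial definition is the same, with routes in place of solutions. The limit set at an end of a route is the end term, or the union of the terms which recur at that end.

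\section{From combinatorial to classical dynamics}\label{s:models}

\subsection{Tiles and walls}
For $V\in\cV$ put
\[
T_V:=\{c\mid c(1)\in V\},\qquad O_V:=\{c\mid c(1),c(1+)\in V\}.
\]
The tiles $T_V$ partition $X$, and the sets $O_V$ are open by \eqref{e:semi}. Points which lie in no $O_V$ are \emph{wall points}. A solution \emph{crosses} the edge $U\to V$ at the point where it passes from $T_U$ to $T_V$.

For an edge $e=(U\to V)$ let $R_e$ be the set of points which equal $U^+$ on $(1,L]$ and equal some $a\in D_{V^-}$ with $|a|\le1/2$ on $(0,1]$. We use $a$ as a coordinate on $R_e$. Thus $R_e$ is a disc of wall points in the unit sphere of $D_{U^+}$.

\subsection{Markov models}
Let $\phi$ be a continuous semiflow on a compact metric space $Y$, and let $g:Y\to X$ be a continuous surjection. We say that $p$ lies \emph{over} $g(p)$. Tiles, walls and the sets $O_V$ and $N^y(\cA)$ in $Y$ are defined as preimages under $g$.

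\begin{defn}
The triple $(Y,\phi,g)$ is a \emph{Markov model} of $\cV$ if the following conditions hold.
\begin{itemize}
\item[(M1)] For subcomplexes $\cB\subseteq\cA$, the pair $(N^1(\cA),N^1(\cB))$ in $Y$ is homotopy equivalent to $(|\cA|,|\cB|)$.
\item[(M2)] For each arrow $V$ there is a compact set $Z_V\subseteq O_V$ such that $g\phi_t=\beta_tg$ along orbit segments which avoid all these sets. No forward solution stays in $O_V$.
\item[(M3)] For each critical cell $\sigma$, the only full solution in $T_\sigma$ is a rest point $b_\sigma$. The solutions on $(-\infty,0]$ which lie in $T_\sigma$ exactly for $t<0$ are mapped by $\gamma\mapsto g(\gamma(0))$ bijectively onto the unit sphere of $D_\sigma$.
\item[(M4)] For edges $e=(U\to V)$ and $e'=(V\to V')$ with $V$ an arrow, there is a continuous map $h:R_{e'}\to R_e$ such that every point over $h(r)$ leaves $T_V$ over $r$.
\item[(M5)] Suppose in addition that $e$ and $e'$ are tight. Then $h$ is an embedding into $\{|a|<1/2\}$, with Lipschitz constant $1/2$ and orientation sign $-[V^+:V^-][V^+:V'^-]$. A solution which crosses $e$ and then $e'$ crosses $e'$ over the closed cell $V^+$. If it crosses $e$ over the closed cell $U^+$, then it does so over $R_e$. If moreover it crosses $e'$ over $r\in R_{e'}$, then it crosses $e$ over $h(r)$.
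\item[(M6)] Two full solutions which follow the same $\cV$-path without a first term, and cross each edge over the same point, agree up to a time shift.
\end{itemize}
\end{defn}

A map as in (M4) also exists when $V$ is critical. By (M2) we can take for $h(r)$ the point of $R_e$ with coordinate $r/(2L)\in D_{V^-}$.

Theorems~\ref{t:A} and~\ref{t:B} follow from the next three results.

\begin{thm}\label{t:corr}
Every Markov model satisfies {\rm(i)--(v)}.
\end{thm}

\begin{thm}\label{t:semi}
Every $\cV$ has a Markov model with $Y=X$ and $g=\mathrm{id}$ which satisfies {\rm(vi)}.
\end{thm}

\begin{thm}\label{t:smooth}
In the setting of Theorem~\ref{t:B}, the field $\cV$ has a Markov model with $Y=M$ whose flow is smooth and satisfies Axiom~A and strong transversality. The index of $b_\sigma$ is $\dim\sigma$.
\end{thm}

Structural stability then follows from Robinson's theorem \cite{Ro}: a $C^2$ flow on a closed manifold which satisfies Axiom~A and strong transversality is structurally stable.

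\section{Proof of Theorem~\ref{t:corr}}

\subsection{Index pairs}
Let a solution $\gamma$ pass at time $0$ through a wall point over $c$. By (M2) we have $g(\gamma(t))(y)=c(e^{-t}y)$ for small $|t|$ and $y$ near $1$. So $\gamma$ lies in $O_U$ for small $t<0$ and in $O_V$ for small $t>0$, where $c(1+)\in U$ and $c(1)\in V$. Since
\[
V^-\le c(1)<c(1+)\le U^+,
\]
the pair $U\to V$ is an edge. If it is tight, then $c(1)=V^-$ and $c(1+)=U^+$. In particular, a solution meets the walls at isolated times, and its itinerary is a walk in $\Gamma$.

Let $\cS$ be a convex union of vectors. Let $N$ be the set of points over those $c$ for which some cell of $\cS$ lies between $c(1)$ and $c(1+)$. By \eqref{e:semi} it is compact, and its subset $O:=\{c(1),c(1+)\in\cS\}$ is open. Every point of $N\setminus O$ is a wall point. A solution through it leaves $N$ immediately in forward time if $c(1)\notin\cS$, and in backward time if $c(1+)\notin\cS$.

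Hence $\Inv N=S(\cS)\subseteq O$, and $N$ is an isolating neighborhood. Its exit set is the compact set $N^-:=N\cap N^1(\Ex\cS)$, so $(N,N^-)$ is an index pair. Moreover,
\[
N\setminus N^-=\{c(1)\in\cS\}=N^1(\Cl\cS)\setminus N^1(\Ex\cS).
\]
Therefore $N/N^-$ is homeomorphic to $N^1(\Cl\cS)/N^1(\Ex\cS)$. By (M1), the Conley index of $S(\cS)$ is $|\Cl\cS|/|\Ex\cS|$.

If a solution stays in the tiles of $\cS$ for all large positive or negative times, then the corresponding limit set lies in $\Inv N=S(\cS)$. Apply this to a single vector $V$. By (M2) and (M3), the vector $V$ must be critical and the limit set is its rest point. Thus every itinerary is a route.

\subsection{Realization of routes}
A route with one term is realized by a rest point. Consider any other route $(V_j)$, with edges $e_j=(V_{j-1}\to V_j)$. By compactness there are points $r_j\in R_{e_j}$ with $r_j=h(r_{j+1})$, and with coordinate $0$ if $V_j$ is the last term.

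The exit maps $g^{-1}(r_j)\to g^{-1}(r_{j+1})$ are continuous, because walls are crossed instantly. Their domains are compact and nonempty. So there are points $p_j$ over $r_j$ such that each is sent to the next. If the route has a first term, we start with the point supplied by (M3). If $V_j$ is the last term, then $p_j$ never leaves its tile, by (M2). The passage times are bounded below, so we obtain a full solution with itinerary $(V_j)$.

Now let the route be a $\cV$-path, and let $p_j$ be the crossing points of any solution which follows it. By (M3) and (M5), each $p_j$ lies over the closed cell $V_{j-1}^+$. If $V_j$ is an arrow, then $p_j$ lies over $R_{e_j}$ by (M5). If $V_j$ is the last term, then $p_j$ lies over the center of $R_{e_j}$, since otherwise $\beta$ would carry it out of the tile. So (M5) gives $g(p_j)=h(g(p_{j+1}))$.

As the maps $h$ are contractions, the $\cV$-path determines all points $g(p_j)$. By (M3) or (M6) it determines the solution. This proves (i). It also shows that $S(\cS)$ meets $T_V$ exactly when $V\subseteq\cS$, which completes the proof of (ii).

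\subsection{Recurrence}
Let $\cS$ be as in (iv). Consider the compact space of full solutions in $S(\cS)$ which are on a wall at time $0$. By (i), the itinerary maps it bijectively onto the subshift.

Near a tight crossing of $U\to V$, the value $c(1)$ along a nearby solution is nonincreasing, and by \eqref{e:semi} it can only be $U^+$ or $V^-$. So nearby solutions cross the same edge once, at a nearby time. Hence the itinerary and the return time are continuous, which gives the conjugacy.

A nonconstant periodic solution has a periodic itinerary. Conversely, the unique solution which follows a periodic $\cV$-path is carried to itself by the shift through one primitive period. This proves (iv).

\subsection{Morse decompositions}
Order the classes of $\cS$ by reachability in $\Gamma|_\cS$. Let $f$ be an order-preserving map from the classes to a finite poset. Let $\cM_i(f)$ be the union of the routes in $\cS$ which begin and end in classes with $f=i$.

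The set $\cM_i(f)$ contains every walk in $\cS$ between two of its vectors, so it is convex. A vector in $\cM_i(f)\cap\cM_j(f)$ forces $i\le j\le i$, so these sets are disjoint. Thus they form a Morse decomposition of $\cS$, which determines $f$. A solution whose itinerary begins in $\cC$ and ends in $\cC'$ has its limit sets in $S(\cC)$ and $S(\cC')$. So the sets $S(\cM_i(f))$ form a Morse decomposition of $S(\cS)$. By (i), the two decompositions have the same connections.

Conversely, let $\{M_i\}$ be a Morse decomposition of $S(\cS)$. By (iv), for each class $\cC$ the set $S(\cC)$ is the $\alpha$-limit set of a full solution. Hence it lies in a single set $M_{f(\cC)}$. The map $f$ preserves order, because all routes are realized. The set $M_i$ is the union of the full solutions with both limit sets in $M_i$, so $M_i=S(\cM_i(f))$. The same argument with routes shows that every Morse decomposition of $\cS$ has the form $\{\cM_i(f)\}$. This proves (iii).

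\subsection{Signs}\label{ss:sign}
The bijection in (v) follows from (i). By (M3), the solutions leaving $b_\sigma$ are parametrized by the unit sphere of $D_\sigma$, which we orient as a boundary. Those near a given connecting orbit enter $T_\rho$ with some coordinate $a\in D_\rho$. The \emph{sign} of the orbit is the local degree of the resulting map from the sphere to $D_\rho$. For a smooth flow this is the usual intersection sign.

This map is locally inverse to the composition of the maps $h$ along the path. The first disc $R_{e_1}$ lies in the sphere with orientation sign $[\sigma:V_1^-]$. By (M5), the degree is the multiplicity of the path. \qed

\section{Proof of Theorem~\ref{t:semi}}

We take $L=2$ and give each $D_\sigma$ the Euclidean norm. Call an embedded disc \emph{flat} if the embedding extends to a larger open disc. We use two classical facts.
\begin{itemize}
\item The closure of the complement of a flat $k$-disc in a $k$-sphere is a $k$-disc \cite{Br}.
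\item Consider two families of $m$ disjoint flat embeddings of the $k$-disc into the interior of a $k$-disc. Suppose corresponding embeddings have the same orientation, and for $k=1$ that the families have the same order. Then a homeomorphism fixed on the boundary carries one family to the other. This is the disc theorem, a consequence of the annulus and stable homeomorphism theorems \cite{Mo,Ki,Qu}.
\end{itemize}

\subsection{The semiflow}
Fix an arrow $V=\{\tau,\sigma\}$ with $\tau<\sigma$, and let $k=\dim\tau$. Let $\Delta_0\subseteq\partial\sigma$ be the disc $\{a\in D_\tau\mid|a|\le1/2\}$. Choose a continuous function $\nu:\partial\sigma\to[1/4,1]$ with $\nu^{-1}(1)=\Delta_0$, and with $\nu=1/4$ outside $\{a\in D_\tau\mid|a|<3/4\}$. Using the scaling of $D_\sigma$, put
\begin{align*}
Z_V&:=\{\lambda\theta\mid\theta\in\partial\sigma,\ 0\le\lambda\le\nu(\theta)\},\\
\Delta_1&:=\{\nu(\theta)\theta\mid\theta\in\partial\sigma\setminus\operatorname{int}\Delta_0\}.
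\end{align*}
Then $Z_V$ is a ball. It lies in $O_V$ and in the union of the open cells $\tau$ and $\sigma$. Its boundary is the union of the two $k$-discs $\Delta_0$ and $\Delta_1$. Within the closed cell $\sigma$, the set $Z_V\setminus\Delta_1$ is open, and its complement is forward invariant under $\beta$.

For each edge $e'=(V\to V')$, the map $r\mapsto r/2$ embeds $R_{e'}$ in the interior of $\Delta_1$. For the tight edges, the images are disjoint flat $k$-discs. By the disc theorem there is a homeomorphism $\Theta:\Delta_0\to\Delta_1$, equal to the identity on the common boundary, such that $r\mapsto\Theta^{-1}(r/2)$ is a similarity on $R_{e'}$ for every tight $e'$.

By coning, identify $Z_V$ with the ball
\[
\{(a,y)\mid a\in\Delta_0,\ 0\le y\le 1/2-|a|\}
\]
so that $(a,0)$ corresponds to $a$ and $(a,1/2-|a|)$ corresponds to $\Theta(a)$. We define $\phi$ by the following rule. A point in one of the sets $Z_V\setminus\Delta_1$ moves by $\dot a=0$, $\dot y=1$. Every other point moves by $\beta$.

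To check continuity, let $c\in O_V$. Until it leaves $O_V$, the point goes through at most three stages.
\begin{enumerate}
\item It follows $\beta$ until it reaches the closed cell $\sigma$. This takes the time $\log(2/\mu)$, where $\mu\ge1$ is the measure of the set on which $c\le\sigma$. This time is continuous in $c$.
\item It moves in $Z_V$ for the time $1/2-|a|-y$. Extended by zero, this time is a continuous function on the closed cell $\sigma$.
\item It follows $\beta$ again and does not return to $Z_V\setminus\Delta_1$.
\end{enumerate}
So for short times $\phi$ is continuous near each point of $O_V$. Near all other points it equals $\beta$ for short times. By compactness, the rule defines a continuous semiflow.

\subsection{Verification of the conditions}
Condition (M1) was noted in Section~\ref{s:pre}, and (M6) is trivial because $g=\mathrm{id}$.

A point of the closed cell $\sigma$ whose $\beta$-orbit stays in $O_V$ must lie on the segment joining the centers of $\sigma$ and $\tau$. This segment lies in $Z_V\setminus\Delta_1$. So the third stage ends by leaving $O_V$, which gives (M2).

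If a solution lies in a critical tile $T_\sigma$ for all $t<0$, then $\gamma(t)(2)=\gamma(t-\log2)(1)=\sigma$. So it lies in the open cell $\sigma$, where $\gamma(t)=e^t\gamma(0)$. This gives (M3).

Let $e=(U\to V)$. Then $U^+\not\le\sigma$. So the point of $R_e$ with coordinate $a$ first reaches the closed cell $\sigma$ at time $\log2$, at the point $2a$ of $\tau$. If $2a\in\Delta_0$, it is then carried to $\Theta(2a)$, and from there radially to the unit sphere of $D_\sigma$. Therefore (M4) holds with
\[
h(r):=\tfrac12\,\Theta^{-1}(r/2).
\]

Let $e$ and $e'$ be tight. Then $h$ is a similarity into $\{|a|\le1/4\}$, so its ratio is at most $1/2$. The map $\Theta$ reverses the boundary orientation of $Z_V$, since it matches complementary discs and fixes their common boundary. This gives the sign in (M5).

A solution which crosses $e$ and then $e'$ has $c(1+)=\tau$ just after it enters, and $c(1+)=\sigma$ when it leaves. Under $\beta$ this value cannot increase. So the solution passes through $Z_V$, and it leaves in the closed cell $\sigma$. If it entered in the closed cell $U^+$ with coordinate $a$, then passing through $Z_V$ requires $2a\in\Delta_0$. The rest of (M5) follows.

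Finally, let $\gamma$ have its itinerary in $\cS$. If $\gamma$ meets no $Z_V$ during $[t-\log2,t]$, then $\gamma(t)(2)=\gamma(t-\log2)(1)\in\cS$. Otherwise let $t'$ be the last time in this interval at which it meets some $Z_V$. Then
\[
\gamma(t)(1)\le\gamma(t)(2)\le\gamma(t')(2)\in V\subseteq\cS,
\]
and convexity gives $\gamma(t)(2)\in\cS$. This proves (vi). \qed

\section{Proof of Theorem~\ref{t:smooth}}

Let $n=\dim M$. We identify $M$ with $X$ by the triangulation, which is a smooth embedding on each closed simplex. The barycentric coordinates $x_v$ are then Lipschitz functions on $M$.

For a simplicial complex, a step function is the same as a vector $(u_v)$ with minimum $0$ and entries at most $L$, via $c(y)=\{v\mid u_v<y\}$. We identify $X$ with the space of step functions by $u_v=L(1-x_v/\max x)$. Likewise, $D_\sigma$ is $\RR^\sigma$ modulo constants, with $|a|=\max a-\min a$.

\subsection{Smooth coordinates}
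Given smooth functions $\ell_v$ on $M$, one for each vertex, we put from now on
\[
u_v:=\ell_v-\min_{v'}\ell_{v'},\qquad
A_\sigma:=(\ell_v)_{v\in\sigma}:M\to D_\sigma,\qquad
E_\sigma:=\{u_v=0\text{ for }v\in\sigma\}.
\]

\begin{lem}\label{l:coord}
There exist constants $K\ge10$ and $L=K+2$ and smooth functions $\ell_v$ with the following properties.
\begin{itemize}
\item[(a)] At every point, $\{v\mid u_v\le L+1\}$ is a simplex $\sigma$, and $A_\sigma$ is a submersion there. After truncation at $L+1$, the functions $u_v$ and $\log(\max x/x_v)$ differ by less than $1$.
\item[(b)] Each $E_\tau$ is nonempty and carries a smooth vector field $\zeta_\tau$ whose orbits all converge to one hyperbolic sink $b_\tau$. It satisfies $\zeta_\tau u_z>0$ wherever $z\notin\tau$ and $u_z\le L+1$.
\item[(c)] For each arrow $\{\tau,\tau\cup\{w\}\}$, the set $E_\tau$ carries a smooth vector field $\zeta'_\tau$ whose orbits all enter $\{u_w<K\}$. It satisfies $\zeta'_\tau u_z>0$ wherever $z\notin\tau$ and $u_z\le6$, and $\zeta'_\tau u_w<0$ wherever $K\le u_w\le K+1$.
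\end{itemize}
\end{lem}

\begin{proof}
As in \cite{GW}, mollify $x_v$ at scale $\varepsilon$ in finitely many charts and patch the results by a fixed partition of unity. Add $\varepsilon$ to obtain a smooth function $f_v>0$, and put $\ell_v:=-\log f_v$. As $\varepsilon\to0$ we have $f_v\to x_v$ uniformly, and $df_v$ stays bounded.

Let $Z$ be a continuous vector field on an open set, and suppose that $Zx_v\ge F$ almost everywhere, with $F$ continuous. Then $Zf_v\ge F-o(1)$ on compact subsets. Indeed, $Z$ and $F$ are almost constant on the support of the mollifier, and the terms containing derivatives of the partition of unity tend to zero. The same holds for equalities.

Fix a simplex $\tau$ with barycenter $b$, and fix a vertex $v_0\in\tau$. On the open star of $\tau$ consider the barycentric velocities
\[
\eta:=b-x,\qquad \partial_v:=e_v-e_{v_0}\quad(v\in\tau\setminus\{v_0\}),
\]
where $e_v$ denotes the vertex $v$ as a point. They are tangent to all simplices containing $\tau$, so they define continuous vector fields on this open subset of $M$. The matrix $\partial_v(\ell_{v'}-\ell_{v_0})$ tends to the invertible matrix $-\delta_{vv'}/x_v-1/x_{v_0}$. This gives (a) for any fixed $L$ and small $\varepsilon$. Also, $E_\tau$ lies in any given neighborhood of the compact set $E^0:=\{x_v=\max x\text{ for }v\in\tau\}$ once $\varepsilon$ is small.

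Take a chart $p=(p',p'')$ centered at $b$ in which $\tau=\{p''=0\}$. Since the triangulation is smooth on closed simplices,
\[
\eta=-p+O(|p|^2),\qquad\partial_v=\partial_v(b)+O(|p|).
\]
The vectors $\partial_v(b)$ form a basis of $\{p''=0\}$.

In case (c) we also need a smooth field $W$ near $E^0$ with $Wx_w\ge1/3$ almost everywhere on $\{x_w>0\}$. Let $x\in E^0$ lie in the closure of $\{x_w>0\}$. On every closed simplex containing $x$ and $w$, the derivative of $x_w$ along $e_w-x$ equals $1-x_w\ge1/2$. Extending these vectors locally and patching gives $W$. We take $W$ constant in the chart near $b$, with value $e_w-b$.

Let $\theta>0$ be small, and put $K:=\log((4n+16)/\theta)$. Choose $\varepsilon$ so small that all errors $o(1)$ below are $O(\theta^2)$. The implied constants will not depend on $\theta$ or $\varepsilon$. Modify $\eta$ and $\partial_v$ in the ball $|p|\le2\theta^{2/3}$ so that they equal $-p$ and $\partial_v(b)$ for $|p|\le\theta^{2/3}$. This changes them by $O(\theta^{4/3})$ and $O(\theta^{2/3})$, respectively.

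With $j=0$ in case (b) and $j=1$ in case (c), define on $E_\tau$
\[
\zeta:=\eta+j\theta W+\sum_v\mu_v\partial_v,
\]
where the coefficients $\mu_v$ are determined by $\zeta A_\tau=0$. On $E_\tau$ we have $\eta(f_v-f_{v_0})=O(\theta^{4/3})$ for $v\in\tau$, so $\mu_v=O(\theta)$. For $z\notin\tau$ we get
\begin{align*}
\zeta f_z&=-f_z+j\theta\,Wf_z+O(\theta^{4/3}),\\
\zeta u_z&=\frac1{\#\tau\cdot f_{v_0}}+O(\theta)-\frac{j\theta\,Wf_z+O(\theta^{4/3})}{f_z}.
\end{align*}
The first term of $\zeta u_z$ lies between $1-O(\theta^2)$ and $n+2$, and $f_z=f_{v_0}e^{-u_z}$. The last term is estimated as follows.
\begin{itemize}
\item If $j=0$ and $u_z\le L+1$, it is $O(\theta^{1/3})$.
\item If $j=1$ and $u_z\le6$, it is $O(\theta)$.
\item If $j=1$, $z=w$ and $K\le u_w\le K+1$, the fraction is at least $\theta/(4f_w)\ge(n+4)(1-O(\theta^2))$.
\end{itemize}
This proves the inequalities in (b) and (c). In particular, $E_\tau$ is forward invariant.

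The function $\varrho:=\sum_{z\notin\tau}f_z$ satisfies $\zeta\varrho=-\varrho+O(\theta)$. So all orbits enter a set $\{\varrho\le C\theta\}$ and stay there. On this set $|p|=O(\theta)$.

In the ball $|p|\le\theta^{2/3}$, the derivative of $A_\tau$ in $p'$ is close to a fixed isomorphism, and $A_\tau(b)=O(\theta^2)$. So $E_\tau$ is nonempty, and in this ball it is a graph over $p''$. There $\zeta$ is smooth and is given by $\dot p''=-p''+j\theta W(b)''$. Hence all orbits converge to one hyperbolic sink.

For $j=1$ the sink differs from $\theta W(b)$ by a vector of length $O(\theta)$ in $\{p''=0\}$. Along this vector $f_w$ changes by $O(\theta^2)$. So $f_w=\theta+O(\theta^2)$ at the sink, and there $u_w\le\log(2/\theta)<K$.

Finally, replace $\zeta$ by a uniformly close smooth field, unchanged for $|p|\le\theta^{2/3}/2$. The strict inequalities for $\zeta u_z$ and $\zeta\varrho$ persist.
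\end{proof}

We define $g:M\to X$ by $g(p)(y):=\{v\mid u_v(p)<y\}$.

\subsection{The base flow}
By Lemma~\ref{l:coord}(a) and a partition of unity, there is a smooth vector field $\xi_0$ with
\begin{equation}\label{e:base}
\xi_0(\ell_v-\ell_{v'})=\ell_v-\ell_{v'}
\end{equation}
wherever $u_v,u_{v'}\le L+1$. For each $\sigma$, extend $\zeta_\sigma$ off $E_\sigma$ to a field which sends $A_\sigma$ to $A_\sigma$. Glue this field into $\xi_0$ by a cutoff which equals $1$ near $E_\sigma\cap\{u_z\ge L+1\text{ for }z\notin\sigma\}$ and is supported in $\{u_v<1\text{ for }v\in\sigma,\ u_z>L\text{ for }z\notin\sigma\}$.

The resulting field, again called $\xi_0$, satisfies \eqref{e:base} wherever $u_v,u_{v'}\le L$. So its flow $\phi^0$ satisfies $g\phi^0_t=\beta_tg$ for $t\ge0$.

Let $H_\sigma:=\{u_v\le1\text{ for }v\in\sigma,\ u_z\ge1\text{ for }z\notin\sigma\}$. An orbit which stays in $H_\sigma$ lies in $E_\sigma$. All its coordinates $u_z$, $z\notin\sigma$, increase beyond $L+1$, and then it follows $\zeta_\sigma$ to $b_\sigma$. So $b_\sigma$ is a hyperbolic rest point of index $\dim\sigma$, and it is the only full solution in $H_\sigma$.

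On the unstable manifold of $b_\sigma$ we have $u_z>L$ for $z\notin\sigma$. The map $A_\sigma$ restricted to this manifold is a local diffeomorphism at $b_\sigma$, and it turns the flow into scaling. So it maps the part near $b_\sigma$, continued by the flow, diffeomorphically onto $\{|a|<L\}$. In particular, $g$ is surjective and $\phi^0$ satisfies (M3).

An orbit segment in $H_\sigma$ lies in any given neighborhood of $b_\sigma$, except for a bounded time at each end. Near $b_\sigma$ the invariant bundle $\ker dA_\sigma$ is uniformly contracted. So along such segments
\begin{equation}\label{e:contr}
\bigl\|D\phi^0_t|_{\ker dA_\sigma}\bigr\|\le Ce^{-t/C}.
\end{equation}

To verify (M1), let $P^y(\cA)\subseteq M$ be defined like $N^y(\cA)$, with $\log(\max x/x_v)$ in place of $u_v$. This is the set $N^{y'}(\cA)$ of Section~\ref{s:pre} for $y'=L(1-e^{-y})$, so the pairs $P^y$ are equivalent to $(|\cA|,|\cB|)$. By Lemma~\ref{l:coord}(a), in $M$ we have
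\[
P^4\subseteq N^3\subseteq P^2\subseteq N^1.
\]
The inclusions $P^4\subseteq P^2$ and $N^3\subseteq N^1$ are homotopy equivalences of pairs, by $\beta$ and by $\phi^0$. Hence all three inclusions are, and (M1) follows.

\subsection{The flow in an arrow tile}
Fix an arrow $V=\{\tau,\sigma\}$ with $\sigma=\tau\cup\{w\}$, and a vertex $v_0\in\tau$. Below, $z$ ranges over the vertices outside $\sigma$. Put
\[
a:=A_\tau,\qquad s:=\ell_{v_0}-\ell_w,\qquad q_z:=\ell_z-\ell_{v_0}.
\]
Then $(a,s)$ are linear coordinates on $D_\sigma$. Let $\|a\|$ be a Euclidean norm. Let $\lambda:\RR\to[0,1]$ be smooth, with $\lambda=0$ on $(-\infty,-2]$ and $\lambda=1$ on $[-1,\infty)$.

Near the compact set $B:=\{a=0,\ s\le0,\ \text{all }q_z\ge3\}\subseteq E_\tau$ there is a smooth field $\xi_1$ with the following properties.
\begin{itemize}
\item We have $\xi_1a=\lambda(s)a$, and $\xi_1q_z=q_z$ wherever $q_z\le5$.
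\item Where $s\ge-K$ we have $\xi_1s=1/L$, and $\xi_1q_z=q_z$ if $u_z\le L$.
\item Every orbit starting in $B\cap\{s\le-K\}$ reaches $s=-K$.
\end{itemize}
To construct it, use Lemma~\ref{l:coord}(a) to satisfy the first two conditions with $6$ and $K+1$ in place of $5$ and $K$. Then glue in an extension of $\zeta'_\tau$ which annihilates $a$. Use a cutoff which equals $1$ near $B\cap\{s\le-K-1,\ \text{all }q_z\ge6\}$ and is supported in $\{s<-K,\ \text{all }q_z>5\}$. On $B$, the resulting field increases every $q_z\le6$, and it increases $s$ on $[-K-1,-K]$. Elsewhere in $B\cap\{s\le-K\}$ it equals $\zeta'_\tau$. So Lemma~\ref{l:coord}(c) gives the third condition.

Let $\kappa$ be smooth, equal to $1$ on $(-\infty,1]$, strictly decreasing on $[1,2]$, and equal to $0$ on $[2,\infty)$. For small $\delta>0$ put
\[
\chi:=\prod_z\bigl(1-\kappa(q_z-2)\bigr),\qquad
m:=\chi\,\kappa(\|a\|/\delta)\,\kappa(s/\sqrt\delta).
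\]
The function $m$ is supported in the compact set
\[
Z_V:=\{\|a\|\le2\delta,\ s\le2\sqrt\delta,\ \text{all }q_z\ge3\}\subseteq O_V,
\]
which shrinks to $B$ as $\delta\to0$. Let $\phi$ be the flow of the smooth field $\xi$ which equals $\xi_0+m(\xi_1-\xi_0)$ in each $Z_V$ and $\xi_0$ elsewhere. In $O_V$ we have
\begin{equation}\label{e:ode}
\begin{aligned}
\dot a&=(1-m+m\lambda(s))\,a,\\
\dot s&=(1-m)s+m/L&&\text{if }s\ge-K,\\
\dot q_z&=q_z&&\text{if }q_z\le5,\text{ or if }s\ge-K\text{ and }u_z\le L.
\end{aligned}
\end{equation}
We call the hypersurface $s=-2$ the \emph{gate}.

\begin{lem}\label{l:pass}
For small $\delta$, orbits in $O_V$ have the following properties.
\begin{itemize}
\item[(a)] The direction of $a$ is constant, and $\|a\|$ and $\chi$ do not decrease. We have $\chi=1$ within time $1$ after all $q_z\ge3$. An orbit which leaves $Z_V$ does not return to it before leaving $O_V$.
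\item[(b)] After $s$ has risen from $-3$ to $-2$, all $u_z\ge L$, and this persists while $s\ge-K$.
\item[(c)] If $\chi=1$, $\|a\|\le\delta$ and $s\le-2$, then $a$ stays constant until the orbit reaches the gate. This takes a time bounded independently of $\delta$.
\item[(d)] If $s\le-2$ and $\|a\|>\delta$ at some time in $Z_V$, then the orbit leaves $T_V$ over the point $a/|a|$ of the cell $\tau$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is immediate from \eqref{e:ode}.

For (b), note that $\dot s\le1/L$ when $-K\le s\le0$, and that such an $s$ can rise only in $Z_V$. So the rise takes time at least $L$. During this time each $q_z\ge3$ grows exponentially until $u_z\ge L$. The bound persists because $u_z=q_z+u_{v_0}$ and $u_{v_0}$ does not decrease.

In (c) we have $m=1$. The claim follows from the third property of $\xi_1$, by compactness of $B$ and continuous dependence on initial conditions.

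In (d), the norm $\|a\|$ grows at a rate bounded below, and at exponential rate $1$ while $s\ge-1$. So it reaches $2\delta$ while $s\le-1+(\log2)/L<-1/2$. The orbit then follows $\xi_0$ for a time $\log(1/\delta)-O(1)$. This pushes $u_w$ and all $u_z$ to at least $L$.
\end{proof}

An orbit which stays in $O_V$ eventually has $\chi=1$. If $\|a\|$ ever exceeds $\delta$, then it grows without bound. Otherwise $s$ reaches the gate and then grows without bound. Both are impossible, so (M2) holds. Condition (M3) is inherited from $\phi^0$.

\begin{lem}\label{l:exact}
The point of $X$ over which an orbit leaves a tile depends only on the point over which it enters.
\end{lem}

\begin{proof}
For critical tiles this follows from (M2). In an arrow tile, the motion of $g(p)$ is determined by $g(p)$ outside $Z_V$. By \eqref{e:ode}, it is also determined in $Z_V\cap\{s\ge-K\}$.

Suppose the orbit meets $Z_V\cap\{s\le-K\}$, for the first time at $t_0$. Let $t_1\in[t_0,t_0+1]$ be the first time at which $\chi=1$ or the orbit leaves $Z_V$. On $[t_0,t_1]$ we have $s\le-K+1$. So $\dot a=(1-m)a$, where $m$ depends only on $a$ and on those $q_z$ which are at most $4$. Hence $a(t_1)$ is determined by the point over which the orbit entered.

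If $\|a(t_1)\|>\delta$, then Lemma~\ref{l:pass}(d) determines the exit. Otherwise, by parts (b) and (c), the orbit reaches the gate with this value of $a$ and with all $u_z\ge L$. From then on \eqref{e:ode} determines its motion, unless part (d) applies and determines the exit.
\end{proof}

\subsection{Conditions (M4) and (M5)}
Let $e=(U\to V)$ and $e'=(V\to V')$. An orbit which enters $T_V$ with $u_w\ge1$ also has some $u_z=1$. So it has $s\le-3$ when $\min q_z$ reaches $3$, and $s\le-2$ until $\chi=1$.

Suppose it starts over the point of $R_e$ with coordinate $a$. Then $q_z=(1-u_{v_0}(a))e^t$ for $z\in U^+\setminus\sigma$ as long as $q_z\le5$, and the other $q_z$ do not affect $\chi$. Integrating \eqref{e:ode}, we see that it reaches the gate with all $u_z\ge L$ and with $a$ replaced by
\begin{equation}\label{e:gate}
a_0=\frac{C_e\,a}{1-u_{v_0}(a)},
\end{equation}
provided that $\|a_0\|\le\delta$. The constant $C_e\ge3$ does not depend on $\delta$. The inverse of \eqref{e:gate} is the Lipschitz map $a=a_0/(C_e+u_{v_0}(a_0))$.

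Beyond the gate, $(a,s)$ obeys the system \eqref{e:ode} on $D_\sigma$ with $\chi=1$. We run this system backward from a point $r=(a_1,s_1)\in R_{e'}$.

Some vertex of $\tau$ has $u_v=1$ at $r$. If $s_1<0$, then some vertex of $\tau$ also has $u_v\le1/2$, so $|a_1|\ge1/2$. In all cases, therefore, the backward orbit enters $Z_V$ with $s\ge-C\delta$. One time unit later we have $\|a\|<\delta$ and $s>-1$. After that, $\dot s\ge\min(1/L,\sqrt\delta)$. So the backward orbit reaches the gate transversally, at a point $a_0(r)$ with $\|a_0(r)\|<\delta$.

Let $h(r)$ be the point of $R_e$ which corresponds to $a_0(r)$ under \eqref{e:gate}. Then $h$ is continuous, its values have coordinate $O(\delta)$, and (M4) holds.

Now let $e$ and $e'$ be tight. If $\dim\tau=0$, then $h$ is a map between points. Otherwise $|a_1|\ge1/2$, so the backward orbit enters $Z_V$ with $\|a\|=2\delta$ and $s=O(\delta)$. The factor $\kappa(s/\sqrt\delta)$ then equals $1$, and the system in the variables $(a/\delta,s)$ does not depend on $\delta$. Consequently
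\[
a_0(r)=\delta\,\Phi\!\left(\frac{2\delta s_1}{\|a_1\|}\right)\frac{a_1}{\|a_1\|},
\]
where $\Phi$ is positive, smooth near $0$ and independent of $\delta$. So $h$ has Lipschitz constant $O(\delta)$.

Up to \eqref{e:gate}, the map $h$ is the holonomy of a flow on $D_\sigma$ between two transversals, so it is an embedding. The flow crosses the gate away from the facet $\tau$, and it crosses $R_{e'}$ toward the facet $V'^-$. This gives the sign in (M5).

Finally, an orbit which crosses $e$ and then $e'$ enters with $u_w\ge1$ and leaves with $u_w<1$. So $s$ rises from $-3$ to a value above $-1$. By Lemma~\ref{l:pass}(b), the orbit leaves over the closed cell $\sigma$. By part (d), it has $\|a\|\le\delta$ whenever it lies in $Z_V$ with $s\le-2$. Thus, if it entered over the closed cell $U^+$, it entered over $R_e$ and \eqref{e:gate} applies. If it leaves over $r\in R_{e'}$, then its gate value is $a_0(r)$. This proves (M5).

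\subsection{Contraction of the fibers}
For $r\in R_{e'}$, the fiber $g^{-1}(r)=\{A_\sigma=r,\ \text{all }u_z\ge L\}$ is a manifold with corners. Its tangent bundle is $\ker dA_\sigma$.

\begin{lem}\label{l:fiber}
Let $e,e'$ be tight and let $\delta$ be small. For every $r\in R_{e'}$, the exit map $\Pi:g^{-1}(h(r))\to g^{-1}(r)$ is smooth and shrinks the lengths of curves by at least one half. Its image lies in a disc of intrinsic diameter at most $1$ in the fiber, on which all $u_z>L$.
\end{lem}

\begin{proof}
We split the passage into three parts.

The first part ends at the gate. It is a Poincar\'e map of the field $\xi_0+\chi(\xi_1-\xi_0)$, which does not depend on $\delta$, and it takes bounded time. So its derivative is bounded independently of $\delta$. By \eqref{e:gate}, it maps the fiber into a level set of $A_\sigma$.

The second part ends when the orbit leaves $Z_V$. Its duration is constant on this level set, and the flow maps level sets to level sets. The duration is bounded independently of $\delta$. Indeed, at most $3L$ is spent with $\dot s=1/L$, at most $\log2$ with $\|a\|\ge\delta$, and at most $1$ with $s\ge\sqrt\delta$. The function $m$ is constant on the level sets. So the variational equation on $\ker dA_\sigma$ has coefficients bounded independently of $\delta$.

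The third part starts with $|A_\sigma|=O(\sqrt\delta)$. It follows $\xi_0$ in $H_\sigma$ for a time at least $\frac12\log(1/\delta)-O(1)$. By \eqref{e:contr}, the norm of $D\Pi$ therefore tends to zero with $\delta$.

For the same reason, the image of $\Pi$ tends, uniformly in $r$, to the point over $r$ of the $\xi_0$-unstable manifold of $b_\sigma$. At this point all $u_z>L$.
\end{proof}

Consider two solutions as in (M6). At each edge, their crossing points are joined in the fiber by a curve of length at most $1$. Start $i$ edges earlier and apply Lemma~\ref{l:fiber} $i$ times. The distance between the crossing points is then at most $2^{-i}$ for every $i$. This proves (M6), so $(M,\phi,g)$ is a Markov model.

\subsection{Axiom A}
By Theorem~\ref{t:corr}, the nonwandering set consists of the hyperbolic rest points $b_\sigma$ and the sets $\Lambda=S(\cC)$, where $\cC$ is a strongly connected component of $\Gamma$ containing an edge. Periodic orbits are dense in each $\Lambda$ by (iv). It remains to show that $\Lambda$ is hyperbolic.

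Let $p\in\Lambda$ be a point at which an edge $U\to V$ is crossed. By Lemma~\ref{l:fiber}, the coordinates $u_z$ with $z\notin U^+$ exceed $L$ near $p$. In the normal space $T_pM/\RR\xi$, consider the image of $\ker dA_{U^+}$. These subspaces are invariant under the linearized return maps, and they are uniformly contracted by Lemma~\ref{l:fiber}.

The quotient by this subspace is the tangent space of the sphere of rays in $D_{U^+}$. By Lemma~\ref{l:exact}, the return map induces a smooth map on rays. In the bi-Lipschitz coordinate $a$, its local inverse is $h$. So $i$ returns expand the quotient by a factor of at least $2^i/C$.

Summing a geometric series lifts this quotient to an invariant expanded subbundle of the normal bundle. The vector $\xi$ is bounded above and below on $\Lambda$, so a second such series lifts both subbundles to $TM$. Hence $\Lambda$ is hyperbolic. At $p$, its weak unstable space is complementary to $\ker dA_{U^+}$.

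\subsection{Strong transversality}
Consider a nonconstant orbit and one of its crossing points $p$. Put $\sigma_p:=\{v\mid u_v(p)\le L\}$. Let $F_p$ be a small piece through $p$ of the level set of $A_{\sigma_p}$. All points of $F_p$ lie over $g(p)$. By Lemma~\ref{l:exact}, they cross all later walls over the same points as $p$ does.

If the itinerary has a last term, all these points converge to the same rest point. Otherwise it ends in a class of arrows, and by (M5) and Lemma~\ref{l:fiber} their crossing points approach each other exponentially. In both cases, $F_p$ lies in the weak stable manifold of $p$. It suffices to find one crossing point at which the weak unstable manifold is transverse to $F_p$.

If the itinerary has a first term $\sigma$, take the first crossing point. There $\sigma_p=\sigma$, and $A_\sigma$ is a local diffeomorphism on the unstable manifold of $b_\sigma$.

Otherwise take a crossing of an edge $U\to V$ far in the past. There $\sigma_p=U^+$ by Lemma~\ref{l:fiber}. The weak unstable space at $p$ is close to the weak unstable space at a nearby crossing point of a set $\Lambda$. So it is complementary to $\ker dA_{U^+}$. This proves strong transversality and completes the proof. \qed

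\section{Proof of Proposition~\ref{p:sharp}}

For (a), the only route is the single critical vertex. So (i) and (iv) allow only one rest point, whereas a flow on an interval fixes both endpoints.

For (b), let $v$ be a vertex and let $\sigma$ be the edge. The sets $\{v\}$ and $\{\sigma\}$ are minimal nonempty isolated invariant sets with nonzero homology indices. Their least upper bound $\{v,\sigma\}$ has index zero.

Suppose that $\{v\}$ and $\{\sigma\}$ correspond to isolated invariant sets $S_1$ and $S_2$ of a semiflow, with isolating neighborhoods $N_1$ and $N_2$. If $S_1$ and $S_2$ met, then $\Inv(N_1\cap N_2)$ would be a nonempty isolated invariant subset of both, contradicting minimality. So they are disjoint. Then $S_1\cup S_2$ is isolated, it is their least upper bound, and its homology index is the direct sum of theirs. This sum is not zero, a contradiction. \qed

\end{document}
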